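\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}\newcommand{\bb}{\mathbf b}\newcommand{\bj}{\mathbf j}
\newcommand{\bq}{\mathbf q}\newcommand{\bd}{\mathbf d}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bJ}{\mathbf J}\newcommand{\bP}{\mathbf P}
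\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\Et}{\bar{\mathcal E}}\newcommand{\Pt}{\bar{\mathbf P}}
\newcommand{\hr}{\hat{\mathbf r}}\newcommand{\hv}{\hat{\mathbf v}}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Relativistic point dynamics and Einstein's formula from the initial data of a nonlinear Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babin and Figotin proved that if solutions of a nonlinear Klein--Gordon equation concentrate at a trajectory throughout a time interval, then the trajectory obeys the relativistic Newton law, with the mass given by Einstein's formula. We show that for waves of nearly minimal mass the concentration assumption is needed only at the initial instant. In any bounded Lipschitz external electromagnetic field such a wave stays concentrated at the solution of the Lorentz equation, and we find the sharp order of the concentration error. The wave may interact with its own electromagnetic field through a small coupling that is independent of its size, so that the field energy remains part of the inertial mass in the point limit. We use neither uniqueness nor nondegeneracy of ground states, and the logarithmic nonlinearity is allowed.
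\end{abstract}

\section{Introduction}

The goal of this paper is to derive Einstein's relation between energy and inertial mass for an accelerating wave from assumptions on its initial data. We set the speed of light, the charge, and the mass parameter of the wave equation equal to $1$. A point charge of rest mass $M_0$ moves in an external field $\bE,\bB$ according to the law
\begin{equation}\label{newton}
\frac{d}{dt}(M\hv)=\bE(t,\hr)+\hv\times\bB(t,\hr),\qquad
\hv=\frac{d\hr}{dt},\qquad M=\frac{M_0}{\sqrt{1-|\hv|^2}}.
\end{equation}
For a point the mass is prescribed. For a wave it has to be computed, and Einstein's formula predicts that $M$ is the total energy.

The wave is a complex function $\psi(t,\bx)$, $\bx\in\R^3$, governed by the nonlinear Klein--Gordon (KG) equation
\begin{equation}\label{KG}
-D_0^2\psi+\bD^2\psi-\psi-\zeta^2G'(a^3|\psi|^2)\psi=0,\qquad
D_0=\chi\partial_t+i\varphi,\quad \bD=\chi\nabla-i\bA .
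\end{equation}
Here $a$ is the size of the wave and $\chi=\zeta a$ is its Compton length. The ratio $\zeta>0$ is fixed and $a$ is small. The potentials describe the sum of the external field and a self-field $\be,\bb$:
\begin{gather}
-\nabla\varphi-\partial_t\bA=\bE+\eta\sqrt a\,\be,\qquad \curl\bA=\bB+\eta\sqrt a\,\bb,\label{pot}\\
\dv\be=\eta\sqrt a\,\rho,\qquad \curl\bb-\partial_t\be=\eta\sqrt a\,\bJ,\label{max}
\end{gather}
where $\rho,\bJ$ are the charge and current densities of $\psi$. The external field is assumed to satisfy $\dv\bB=0$ and $\partial_t\bB+\curl\bE=0$. The coupling $\eta\ge0$ is scaled so that the Coulomb energy is of order $\eta^2$ for every $a$. If $\eta=0$ we put $\be=\bb=0$, and we obtain the model of Babin and Figotin \cite{BF}; see \cite{BFbook} for its physical background.

The main theorem of \cite{BF} is a necessary condition. For $\bA=0$, it states that if solutions concentrate at a $C^2$ trajectory, then the trajectory satisfies \eqref{newton} with $M$ equal to the limit energy. Concentration is assumed at all times. The accelerating examples in \cite{BF} are rectilinear, and the potential is adjusted to the solution. They also require $\zeta\to0$, which makes the contribution of the internal energy to the mass disappear.

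Our main result, Theorem \ref{main}, turns concentration into a conclusion. Let $M_0$ be the least energy of a bound state of unit charge, self-field included. \emph{If at $t=0$ the wave is localized and its invariant mass is within $O(a)$ of $M_0$, then on any fixed time interval it concentrates at the solution of \eqref{newton}, and its energy equals $M$, with errors}
\[
O\bigl(a+\eta^2a\ln(1/a)\bigr).
\]
This holds for all bounded Lipschitz external fields and all $\eta\le\eta_0$, where $\eta_0>0$ does not depend on $a$. Both terms are needed in the concentration estimate. For $\eta=0$ we also construct the solutions, so every solution of \eqref{newton} is a trajectory of concentration in the given field (Theorem \ref{exist}). For the logarithmic nonlinearity of \cite{BF} this applies when $\zeta<\sqrt2$, and $M_0=1+\zeta^2/2$.

The closest earlier results use modulation theory. Long and Stuart \cite{LS} derived the Lorentz law for solitons of the KG--Maxwell system in smooth external fields. Miao, Yang and Yu \cite{MYY} treated a constant magnetic field and a velocity parallel to it, on arbitrary bounded time intervals. In both papers the coupling, measured in the units of the soliton, tends to zero with its size. Both need a nonlinearity regular enough to linearize and a nondegenerate ground state, as do the related works on geodesic motion \cite{St,Y}. We remove these requirements. We also allow external fields that vary on any scale much larger than $a$, up to a logarithm (Remark \ref{RLS}). In exchange we impose a variational binding condition, and we obtain less information about the profile than \cite{LS,MYY} do. We do not treat excited states or the limit $\zeta\to0$. For $\eta>0$ our theorem is an a priori estimate; existence is discussed in Remark \ref{Rex}.

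Other derivations of point dynamics assume that a shrinking family of solutions exists \cite{GHW}, use a rigid charge distribution \cite{KS}, or produce the trajectories by linear wave packets \cite{GW}. For the Schr\"odinger equation, \cite{BF14} obtains Newtonian trajectories from asymptotic solutions, \cite{BJ,AS} use a coercivity estimate near the ground state, and \cite{BGM} avoids uniqueness of the ground state in a scaling where the binding energy dominates.

Our argument combines two inequalities for the invariant mass $\cM$. A static inequality bounds the energy far from the center of the wave \emph{linearly} by $\cM-M_0$. A dynamic inequality bounds the growth of $\cM$ by that same energy. Gronwall's lemma then controls both. The general plan of coupling an energy lower bound to a Gronwall argument comes from Bronski and Jerrard \cite{BJ} and Jerrard \cite{J}. The static inequality is a quantitative form of Lions' subadditivity argument \cite{L}, and the dynamic one refines the ergocenter identities of \cite{BF}.

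Section \ref{S2} describes the nonlinearity and the conservation laws and proves the static inequality. Section \ref{S3} states and proves the main theorem. Section \ref{S4} constructs accelerating solutions. The Appendix verifies the conservation laws and local existence.

\section{Basic properties of the field equations}\label{S2}

\subsection{The nonlinearity and examples}

We assume that $G\in C[0,\infty)\cap C^1(0,\infty)$, that $G(0)=0$, and that $g(z)=G'(|z|^2)z$ tends to $0$ as $z\to0$ in $\mathbb C$. We also assume, for some $1\le p<5/3$, that
\begin{equation}\label{G}
|g(z)|\le C(1+|z|^3),\quad G(s)\ge-C(s+s^p),\quad G(\theta s)\le C(s+|G(s)|)\quad(0\le\theta\le1).
\end{equation}
Let $X$ be the set of $f\in H^1(\R^3)$ with $f\ge0$, $f\ne0$ and $G(f^2)\in L^1$. Put
\begin{gather*}
N(f)=\int f^2,\qquad K(f)=\int|\nabla f|^2,\qquad S(f)=K(f)+\int G(f^2),\\
\Phi(N)=\tfrac12\Bigl(N^{-1}+N+\zeta^2\inf_{f\in X,\,N(f)=N}S(f)\Bigr).
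\end{gather*}
By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{coer}
\int f^{10/3}\le CN(f)^{2/3}K(f),\qquad S(f)\ge\tfrac12K(f)+\int|G(f^2)|-C,
\end{equation}
where the second constant depends on an upper bound for $N(f)$. The following condition is assumed throughout.

\begin{condition}[binding]\label{bind}
There are $0<N_-<N_+$ and $\beta\in\R$ such that $G(s)\ge\beta s$ for small $s$, and $\mu=\inf_{[N_-,N_+]}\Phi$ satisfies
\[
0<\mu<\min\{\Phi(N_-),\Phi(N_+)\},\qquad 2\mu<N^{-1}+N+\zeta^2\beta N\quad\text{for }N_-\le N\le N_+ .
\]
\end{condition}

The first requirement traps the $L^2$ norm. The second says that a bound state has less energy than a wave that has spread out.

\begin{example}\label{Elog}
Let $G(s)=-s(\ln s+\frac32\ln\pi+2)$, the logarithmic nonlinearity of \cite{BF}. It satisfies \eqref{G}, and every $\beta$ is allowed. The sharp logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} reads
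\[
S(f)\ge N(1-\ln N),\qquad N=N(f),
\]
with equality for multiples of $\mathring\psi=\pi^{-3/4}e^{-|\bz|^2/2}$. Hence $\Phi'(1)=0$ and $\Phi''(1)=1-\zeta^2/2$. If $\zeta<\sqrt2$, Condition \ref{bind} holds with $N_\pm$ close to $1$ and $\mu=1+\zeta^2/2$. If $\zeta>\sqrt2$, then $N=1$ is a local maximum of $\Phi$.
\end{example}

\begin{example}\label{Egen}
Suppose that $G(s)\ge\beta s$ for small $s$ and that $S(f_*)<\beta$ for some $f_*\in X$ with $N(f_*)=1$. Choose $N_-<1<N_+$ so that $\beta N>S(f_*)$ on $[N_-,N_+]$. On this interval $2\Phi(N)\ge N^{-1}+N-C\zeta^2$, while $2\mu\le2+\zeta^2S(f_*)$. So Condition \ref{bind} holds for all small $\zeta$. This covers $G(s)=-s^p$ with $1<p<5/3$, and $G(s)=-ks^2/(1+s)$ with $k$ large.
\end{example}

\subsection{Conservation laws}

Put $W=\zeta^2a^{-3}G(a^3|\psi|^2)$. The densities of charge, current, energy, momentum and stress are
\begin{gather*}
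\rho=-\im(\bar\psi D_0\psi),\qquad \bJ=\im(\bar\psi\,\bD\psi),\\
\cE=\tfrac12\bigl(|D_0\psi|^2+|\bD\psi|^2+|\psi|^2+W+|\be|^2+|\bb|^2\bigr),\qquad
\bP=-\re(\overline{D_0\psi}\,\bD\psi)+\be\times\bb,\\
\Sigma_{jk}=\re(\overline{D_j\psi}D_k\psi)-e_je_k-b_jb_k+\delta_{jk}\bigl(|D_0\psi|^2+|\be|^2+|\bb|^2-\cE\bigr).
\end{gather*}
Their absolute values are bounded by a constant times
\[
U=|D_0\psi|^2+|\bD\psi|^2+|\psi|^2+|W|+|\be|^2+|\bb|^2 .
\]
The conservation laws involve only the external field:
\begin{equation}\label{cons}
\partial_t\rho+\dv\bJ=0,\qquad \partial_t\cE+\dv\bP=\bE\cdot\bJ,\qquad
\partial_t\bP+\dv\Sigma=\rho\bE+\bJ\times\bB .
\end{equation}

\begin{definition}[states and regular solutions]
A \emph{state} consists of functions $\psi$, $D_0\psi$, $\bA$, $\be$, $\bb$ on $\R^3$ such that $\bA\in L^2_{\rm loc}$, $U\in L^1$ and $\int\rho=1$, and such that the equations for $\curl\bA$ and $\dv\be$ in \eqref{pot}, \eqref{max} hold. A solution of \eqref{KG}--\eqref{max} is \emph{regular} if it is a state at each time, the functions $|\psi|^2,\rho,\bJ,\cE,\bP,U$ are continuous in $t$ with values in $L^1$, and \eqref{cons} holds in the sense of distributions.
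\end{definition}

Classical solutions of unit charge with $U\in C_tL^1$ are regular, and so are the weak solutions constructed in the Appendix. We write $\Et=\int\cE$ and $\Pt=\int\bP$. For a regular solution, testing \eqref{cons} with expanding cutoffs gives
\begin{equation}\label{tot}
\partial_t\Et=\int\bE\cdot\bJ,\qquad \partial_t\Pt=\int(\rho\bE+\bJ\times\bB).
\end{equation}

\subsection{States at rest and their localization}

We first minimize the energy over the charge distribution and the electric self-field, keeping the amplitude $f\in X$ fixed. This reduction is standard in the theory of KG--Maxwell solitons \cite{BeF}. Define
\[
V(f)=\max_{\phi\in\dot H^1}\int\bigl[(2\eta\phi-\eta^2\phi^2)f^2-|\nabla\phi|^2\bigr].
\]
The functional is continuous and strictly concave, and tends to $-\infty$ at infinity, so it has a unique maximizer $\phi_f$. Truncation shows that $0\le\eta\phi_f\le1$. The Euler equation is $-\Delta\phi_f=\eta(1-\eta\phi_f)f^2$. Testing it with $\phi_f$ gives
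\begin{equation}\label{NV}
N(f)-V(f)=\int\bigl[(1-\eta\phi_f)^2f^2+|\nabla\phi_f|^2\bigr]=\int(1-\eta\phi_f)f^2>0 .
\end{equation}
Put
\[
\lambda(f)=\frac1{N(f)-V(f)},\qquad n_f=\lambda(f)(1-\eta\phi_f)f,\qquad \be_f=-\lambda(f)\nabla\phi_f .
\]

\begin{lemma}\label{Lcoul}
The pair $(n_f,\be_f)$ satisfies the constraints $\int nf=1$, $\dv\be=\eta nf$. Every pair $(n,\be)\in L^2$ satisfying these constraints obeys
\begin{equation}\label{pyth}
\|(n,\be)\|_2^2=\lambda(f)+\|(n-n_f,\be-\be_f)\|_2^2 .
\end{equation}
With $N=N(f)$ and $K=K(f)$ we have
\begin{gather}
0\le V(f)\le C\eta^2N^{3/2}K^{1/2},\qquad 0\le\lambda(f)-N^{-1}\le C\eta^2(K/N)^{1/2},\label{lam}\\
V(f_1)\le V(f)\ \ \text{if }0\le f_1\le f,\qquad V\bigl(f(\nu^{1/3}\cdot)\bigr)\le\nu^{-5/3}V(f)\ \ \text{if }0<\nu\le1.\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
The constraints follow from \eqref{NV} and the Euler equation. For any pair satisfying them, $nf\in L^{6/5}$, and integration by parts gives
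\[
\int(nn_f+\be\cdot\be_f)=\lambda(f)\int\bigl[(1-\eta\phi_f)nf+\phi_f\dv\be\bigr]=\lambda(f).
\]
This applies also to $(n_f,\be_f)$ itself, and \eqref{pyth} follows.

We have $\|\nabla\Delta^{-1}f^2\|_2^2\le C\|f\|_{12/5}^4\le CN^{3/2}K^{1/2}$. Dropping the term $-\eta^2\phi^2f^2$ therefore gives the upper bound for $V$. The upper bound for $\lambda$ follows from \eqref{pyth} with $n=f/N$ and $\be=\eta\nabla\Delta^{-1}f^2/N$. The lower bounds follow by taking $\phi=0$.

The first inequality in \eqref{mono} holds because $2\eta\phi-\eta^2\phi^2\ge0$ for $\phi=\phi_{f_1}$. For the second, write a trial function as $\nu^{-2/3}\phi(\nu^{1/3}\cdot)$. The three terms of the functional acquire the factors $\nu^{-5/3}$, $\nu^{-7/3}$ and $\nu^{-5/3}$, and the middle term is nonpositive.
\end{proof}

We define the reduced energy and the \emph{rest mass} by
\[
I(f)=\tfrac12\bigl(\lambda(f)+N(f)+\zeta^2S(f)\bigr),\qquad
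M_0=\inf\{I(f):f\in X,\ N_-\le N(f)\le N_+\}.
\]
By \eqref{coer} and \eqref{lam}, $\mu\le M_0\le\mu+C\eta^2$. We do not need the infimum to be attained. The next lemma replaces the spectral analysis of ground states.

\begin{lemma}[localization]\label{Lloc}
There are $\eta_0,\delta_0,c,C>0$, depending only on $G$, $\zeta$ and the constants in Condition \ref{bind}, with the following property. Let $\eta\le\eta_0$ and $f\in X$, with $N_-\le N(f)\le N_+$ and $\delta:=I(f)-M_0\le\delta_0$. Put $\sigma=f^2+|\nabla f|^2+|G(f^2)|$. Then $N_-+c\le N(f)\le N_+-c$, and there is $\by\in\R^3$ such that for all $R\ge0$
\begin{equation}\label{tails}
\int_{|\bz-\by|>R}\sigma\le C(\delta+e^{-cR}),\qquad
\int_{|\bz-\by|>R}|\be_f|^2\le C\Bigl(\delta+e^{-cR}+\frac{\eta^2}{1+R}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary bounds.} Write $N=N(f)$ and take $\eta_0,\delta_0$ small. By \eqref{coer} and \eqref{lam}, $\int\sigma\le C$, $\lambda(f)\le C$ and $V(f)\le C\eta^2$. Dilating $f$ so that $N$ becomes $N_\pm$ changes $S(f)$ by $O(|N-N_\pm|)$. Therefore
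\[
\Phi(N_\pm)\le\mu+C\eta^2+\delta+C|N-N_\pm|,
\]
and Condition \ref{bind} gives $|N-N_\pm|\ge c$. Next, $G(s)\ge\beta s-Cs^{5/3}$ for all $s$, so
\[
2\mu+C\eta^2+2\delta\ge2I(f)\ge N^{-1}+N+\zeta^2\beta N-CK(f).
\]
Condition \ref{bind} now gives $K(f)\ge c$.

\emph{Step 2: splitting.} Choose $\by$ so that each plane $z_j=y_j$ bisects $\int f^2$, and translate $\by$ to $0$. For $R\ge0$ put
\[
\tau(R)=\int_{z_1>R}\sigma,\qquad \sigma_R=\tau(R)-\tau(R+1).
\]
We claim that
\begin{equation}\label{hole}
\tau(R+1)\le C(\delta+\sigma_R).
\end{equation}
Take nonnegative functions $\xi_1,\xi_2$ of $z_1$, with Lipschitz constants at most $2$, such that $\xi_1^2+\xi_2^2=1$, $\xi_2=0$ for $z_1\le R$, and $\xi_1=0$ for $z_1\ge R+1$. Put $f_i=\xi_if$, $K_i=K(f_i)$ and $\nu_i=N(f_i)/N$. Then $\nu_1+\nu_2=1$ and $\nu_2\le\frac12$. We may assume $\nu_2>0$, since otherwise $\tau(R+1)=0$. The identity $K_1+K_2=K(f)+\int(\xi_1'^2+\xi_2'^2)f^2$ and \eqref{G} show that $f_i\in X$ and
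\begin{equation}\label{ims}
K_1+K_2\ge K(f)\ge c,\qquad S(f_1)+S(f_2)\le S(f)+C\sigma_R .
\end{equation}
The dilations $h_i=f_i(\nu_i^{1/3}\cdot)$ have $N(h_i)=N$ and $K(h_i)=\nu_i^{-1/3}K_i$, and
\begin{equation}\label{dil}
S(f_i)=\nu_iS(h_i)+(1-\nu_i^{2/3})K_i .
\end{equation}
Since $I(h_i)\ge M_0=I(f)-\delta$, we have
\begin{equation}\label{comp}
\zeta^2\bigl(S(f)-S(h_i)\bigr)\le2\delta+\lambda(h_i)-\lambda(f).
\end{equation}
Combining \eqref{ims}--\eqref{comp}, we get
\begin{equation}\label{gap}
\zeta^2\sum_i(1-\nu_i^{2/3})K_i\le2\delta+C\sigma_R+\sum_i\nu_i\bigl(\lambda(h_i)-\lambda(f)\bigr).
\end{equation}

\emph{Step 3: the two sides of \eqref{gap}.} We have $1-\nu_1^{2/3}\ge\frac23\nu_2$ and $1-\nu_2^{2/3}\ge\frac13$. Hence
\[
\sum_i(1-\nu_i^{2/3})K_i\ge\tfrac13\nu_2(K_1+K_2)+\tfrac16K_2\ge c(\nu_2+K_2).
\]
For the smaller piece, \eqref{lam} gives
\[
\nu_2\bigl(\lambda(h_2)-\lambda(f)\bigr)\le C\eta^2\nu_2^{5/6}K_2^{1/2}\le C\eta^2(\nu_2+K_2).
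\]
For the larger piece, $K(h_1)$ and $\lambda(h_1)$ are bounded, so \eqref{mono} gives
\begin{equation}\label{big}
\lambda(h_1)-\lambda(f)=\lambda(h_1)\lambda(f)\bigl(V(h_1)-V(f)\bigr)\le C(\nu_1^{-5/3}-1)V(f)\le C\eta^2\nu_2 .
\end{equation}
If $\eta_0$ is small, these two terms are absorbed by the left side of \eqref{gap}. We obtain
\[
\nu_2+K_2\le C(\delta+\sigma_R).
\]
By \eqref{ims}--\eqref{comp} and \eqref{big},
\[
S(f_2)\le\nu_2S(f)+\nu_1\bigl(S(f)-S(h_1)\bigr)+C\sigma_R\le C(\delta+\sigma_R).
\]
By \eqref{G} and \eqref{coer}, the negative part of $G(f_2^2)$ has integral at most $C(\nu_2+K_2)$. Thus $\int|G(f_2^2)|\le C(\delta+\sigma_R)$ as well. Since $f_2=f$ for $z_1>R+1$, this proves \eqref{hole}.

\emph{Step 4: decay.} Inequality \eqref{hole} says that $\tau(R+1)\le\frac C{C+1}(\tau(R)+\delta)$. Iteration gives $\tau(R)\le C(\delta+e^{-cR})$. The same bound holds for each of the six half-spaces $\pm z_j>R$, and the first estimate in \eqref{tails} follows.

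For the second estimate we may assume $R\ge1$, because $\|\be_f\|_2^2\le\lambda(f)$. We have $\be_f=\eta\nabla\Delta^{-1}(n_ff)$ with $0\le n_ff\le Cf^2$. The charge in $|\bz|<R/2$ creates a field of size at most $C\eta|\bz|^{-2}$ in $|\bz|>R$, which contributes $C\eta^2/R$. The field of the remaining charge has squared $L^2$ norm at most
\[
C\|f\|^4_{L^{12/5}(|\bz|>R/2)}\le C\|f\|^3_{L^2(|\bz|>R/2)}\|f\|_6\le C\int_{|\bz|>R/2}\sigma .\qedhere
\]
\end{proof}

From now on $\eta\le\eta_0$, and $\eta_0$ is so small that $M_0\le\mu+1$.

\subsection{Moving states}

For a state and a vector $\bv$ with $|\bv|<1$ put
\[
\gamma=(1-|\bv|^2)^{-1/2},\qquad H(\bv)=\gamma(\Et-\bv\cdot\Pt).
\]
For a length $\ell>0$ put
\begin{equation}\label{kappa}
\omega(\bx)=\min\{|\bx|/\ell,1\},\qquad \cT(\by)=\int\omega(\bx-\by)U\,d\bx,\qquad
\kappa=\frac a\ell\Bigl(1+\eta^2\ln\Bigl(1+\frac\ell a\Bigr)\Bigr).
\end{equation}

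\begin{proposition}\label{Pstatic}
If $N_-\le\gamma\|\psi\|_2^2\le N_+$, then $H(\bv)\ge M_0$. Suppose also that $\gamma\le\Gamma$ and $H(\bv)\le M_0+\delta_0$. Then $N_-+c\le\gamma\|\psi\|_2^2\le N_+-c$, and for some $\by\in\R^3$
\[
\int U\le C,\qquad \cT(\by)\le C\bigl(H(\bv)-M_0+\kappa\bigr).
\]
The constant $C$ depends on $\Gamma$, but not on $a$, $\ell$, $\eta$ or the external field.
\end{proposition}

\begin{proof}
Replacing $\psi,\be,\bb$ by $a^{3/2}(\psi,\be,\bb)(a\bx)$ and $\bA$ by $\bA(a\bx)$, we may assume $a=1$. Put $f=|\psi|$. Where $f>0$, write
\[
\bar\psi D_0\psi/f=u-in,\qquad \bar\psi\,\bD\psi/f=\zeta\nabla f+i\bj ,
\]
with $u,n,\bj$ real. Where $f=0$, both $\bD\psi$ and $\nabla f$ vanish almost everywhere, and we put $u=|D_0\psi|$, $n=0$, $\bj=0$. Then $\rho=nf$ and $\bP=n\bj-\zeta u\nabla f+\be\times\bb$. Completing squares gives
\begin{align*}
2(\cE-\bv\cdot\bP)={}&\gamma^{-2}n^2+\zeta^2\bigl(|\nabla f|^2-(\bv\cdot\nabla f)^2\bigr)+f^2+\zeta^2G(f^2)+|\be|^2-|\bv\times\be|^2+Q,\\
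Q={}&(u+\zeta\bv\cdot\nabla f)^2+|\bj-n\bv|^2+|\bb-\bv\times\be|^2 .
\end{align*}
Let $L=L_\bv$ be the linear map that multiplies vectors parallel to $\bv$ by $\gamma$ and fixes vectors orthogonal to $\bv$. With $\bz=L\bx$, put
\[
\tilde f(\bz)=f(\bx),\qquad \tilde n(\bz)=\gamma^{-1}n(\bx),\qquad \tilde\be(\bz)=\gamma^{-1}L\be(\bx).
\]
Then $d\bz=\gamma\,d\bx$, $N(\tilde f)=\gamma\|\psi\|_2^2$, $\int\tilde n\tilde f=1$ and $\dv\tilde\be=\eta\tilde n\tilde f$. Moreover $|\nabla\tilde f|^2=|\nabla f|^2-(\bv\cdot\nabla f)^2$ and $|\tilde\be|^2=|\be|^2-|\bv\times\be|^2$. By \eqref{pyth},
\begin{equation}\label{ident}
H(\bv)=I(\tilde f)+\tfrac12\|(\tilde n-n_{\tilde f},\tilde\be-\be_{\tilde f})\|_2^2+\tfrac\gamma2\int Q\,d\bx .
\end{equation}
Thus $H(\bv)\ge M_0$.

Put $\delta=H(\bv)-M_0$. The last two terms in \eqref{ident} are at most $\delta$, and Lemma \ref{Lloc} applies to $\tilde f$. Since $0\le n_{\tilde f}\le C\tilde f$, we have the pointwise bound
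\[
U\le C\bigl(\tilde f^2+|\nabla\tilde f|^2+|G(\tilde f^2)|+|\be_{\tilde f}|^2+|\tilde n-n_{\tilde f}|^2+|\tilde\be-\be_{\tilde f}|^2+Q\bigr).
\]
We use \eqref{tails} and $|L\bx|\ge|\bx|$, and return to the original scale. For some $\by$ this gives
\[
\int_{|\bx-\by|>R}U\le C\Bigl(\delta+e^{-cR/a}+\frac{\eta^2}{1+R/a}\Bigr).
\]
Taking $R=0$ bounds $\int U$. The average of the left side over $0<R<\ell$ equals $\cT(\by)$, and the last assertion follows.
\end{proof}

\section{Relativistic dynamics of localized waves}\label{S3}

\subsection{Concentration and the main theorem}

For a state with $\Et>|\Pt|$ we define the velocity and the invariant mass by
\[
\bv=\Pt/\Et,\qquad \cM=\bigl(\Et^2-|\Pt|^2\bigr)^{1/2}.
\]
From now on $\gamma$ refers to this velocity. Then $\Et=\cM\gamma$, $\Pt=\cM\gamma\bv$ and $\cM=H(\bv)=\min H$.

\begin{definition}[almost ground states]
A state is a \emph{$\delta$-ground state} if
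\[
\Et>|\Pt|,\qquad N_-\le\gamma\|\psi\|_2^2\le N_+,\qquad \cM\le M_0+\delta .
\]
It is \emph{located at} $(\bx_0,\bv_0)$ if, in addition,
\[
|\bv-\bv_0|+\int\min\{|\bx-\bx_0|,1\}\,|\psi|^2\,d\bx\le\delta .
\]
\end{definition}

Lemma \ref{Ldata} provides such states with $\delta=O(a)$, for every position and velocity and every $\eta\le\eta_0$.

\begin{theorem}[propagation of concentration]\label{main}
For all $T,\Lambda>0$ and $v_*<1$ there are $\varepsilon_0,C>0$ with the following property. Let $0\le\eta\le\eta_0$. Let $\bE,\bB$ be bounded by $\Lambda$ and Lipschitz in $(t,\bx)$ with constant $\Lambda$. Consider a regular solution on $[0,T']$, $T'\le T$, whose initial state is a $\delta$-ground state located at $(\bx_0,\bv_0)$, with $|\bv_0|\le v_*$. Assume that
\[
\varepsilon:=\delta+a+\eta^2a\ln(1+1/a)\le\varepsilon_0 .
\]
Let $\hr$ and $M$ be defined by \eqref{newton} with $\hr(0)=\bx_0$ and $\hv(0)=\bv_0$. Then for $0\le t\le T'$ we have $\int U\le C$ and
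\begin{gather}
\int\min\{|\bx-\hr(t)|,1\}\,U(t,\bx)\,d\bx\le C\varepsilon,\label{conc}\\
|\Et(t)-M(t)|+|\Pt(t)-M(t)\hv(t)|\le C\varepsilon .\label{einstein}
\end{gather}
\end{theorem}

The proof is given in Section \ref{Sproof}. As $\varepsilon\to0$, the densities $\rho$, $\cE$, $\bP$ approach the Dirac measure at $\hr(t)$ with weights $1$, $M$, $M\hv$. Thus \eqref{einstein} is Einstein's formula for the inertial mass in \eqref{newton}.

\begin{remark}[sharpness]
If $\delta=O(a)$, the left side of \eqref{conc} is at least $c\varepsilon$. Indeed, $\|\psi\|_6^2\le Ca^{-2}$, so a ball of radius $ca$ contains at most half of $\int|\psi|^2$. This gives the lower bound $ca$. Next, by \eqref{conc}, the ball of radius $R$ about $\hr$ contains charge at least $\frac12$ when $C\varepsilon\le R\le1$. By Gauss's law, the integral of $|\be|^2$ over its boundary is at least $c\eta^2aR^{-2}$ for almost every such $R$. Multiplying by $R$ and integrating gives the lower bound $c\eta^2a\ln(1/a)$.
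\end{remark}

\begin{remark}[electromagnetic mass]
The self-field contributes to the limit mass: $M_0\ge\mu+c\eta^2$. To see this, let $f$ almost minimize $I$. By Lemma \ref{Lloc}, a ball of fixed radius contains half of $\int f^2$. Take $\phi=\theta\eta\phi_0$ in the definition of $V$, where $\phi_0$ is a fixed bump function equal to $1$ on this ball and $\theta$ is a small constant. This gives $V(f)\ge c\eta^2$, and $2I(f)\ge2\mu+V(f)/N(f)^2$.
\end{remark}

For comparison we record the necessary condition, in a form that allows magnetic fields and merely continuous curves. This is a mild extension of \cite{BF}, by a limit argument of a familiar kind (compare \cite{GHW,GW}).

\begin{proposition}\label{Pnec}
Let $\bE,\bB$ be bounded and continuous, and let $\hr\in C[0,T]$. Suppose that functions $\rho_k,\bJ_k,\cE_k,\bP_k,\Sigma_k$ satisfy \eqref{cons} up to errors tending to zero in the sense of distributions. Suppose that their absolute values are bounded by functions $U_k$, and that
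\[
\int U_k\le C,\qquad \int\cE_k\ge c>0,\qquad \int_0^T\!\!\int\min\{|\bx-\hr|,1\}U_k\to0 .
\]
Then $\hr\in C^2$. Along a subsequence, $\int\rho_k$ and $\int\cE_k$ converge weak-$*$ in $L^\infty(0,T)$ to a constant $\bar\rho$ and a function $M$. These satisfy $(M\hv)'=\bar\rho(\bE+\hv\times\bB)$, and $M^2(1-|\hv|^2)$ is constant.
\end{proposition}

\begin{proof}
Along a subsequence, the spatial integrals of $\rho_k,\bJ_k,\cE_k,\bP_k$ have weak-$*$ limits $\bar\rho,\bar\bJ,M,\Pt$. Test \eqref{cons} with $\theta(t)\xi(\bx)$, where $\xi\in C_c^\infty$ equals $1$ or $x_j$ on a ball containing the curve. In the limit,
\[
\bar\rho'=0,\quad(\bar\rho\hr)'=\bar\bJ,\quad M'=\bE\cdot\bar\bJ,\quad(M\hr)'=\Pt+(\bE\cdot\bar\bJ)\hr,\quad\Pt'=\bar\rho\bE+\bar\bJ\times\bB,
\]
with the fields evaluated on the curve. Thus $M$, $M\hr$ and $\Pt$ are Lipschitz. Since $M\ge c$, so is $\hr$. It follows that $\bar\bJ=\bar\rho\hv$ and $\Pt=M\hv$. Hence $\hv$ is continuous, $M$ and $\Pt$ are $C^1$, and $(M^2-|\Pt|^2)'=0$.
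\end{proof}

The limit equations of \cite{BF} are recovered by multiplying the densities by the indicator functions of the shrinking tubes used there. The errors in \eqref{cons} then come from the boundary fluxes and from the convergence of the potentials, and they tend to zero by the hypotheses of that paper.

\subsection{The ergocenter and its equations of motion}

We prove a more general statement, in which the external field may vary on a short scale $\ell$. We use the notation \eqref{kappa}, and write $\cT(t,\by)$ for $\cT(\by)$ at time $t$.

\begin{theorem}[approximate equations]\label{approx}
For all $T,\Lambda>0$ and $v_*<1$ there are $\ell_0\in(0,1]$ and $\varepsilon_0,C>0$ with the following property. Let $\ell\le\ell_0$. Let $\bE,\bB$ be bounded by $\Lambda$ and Lipschitz in $(t,\bx)$ with constant $\Lambda/\ell$. Consider a regular solution on $[0,T']$, $T'\le T$, that starts from a $\delta$-ground state with $|\bv(0)|\le v_*$. Assume that $\delta+\kappa\le\varepsilon_0$. Then on $[0,T']$ we have $\Et>|\Pt|$ and $\gamma+\int U\le C$, and there is a $C^1$ curve $\br$ such that
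\begin{gather}
\cT(t,\br(t))+|\cM(t)-M_0|+|\dot\br(t)-\bv(t)|\le C(\delta+\kappa),\label{a1}\\
\Bigl|\Pt(t)-\Pt(0)-\int_0^t(\bE+\bv\times\bB)(t',\br(t'))\,dt'\Bigr|\le C(\delta+\kappa).\label{a2}
\end{gather}
\end{theorem}

\begin{remark}\label{RLS}
The scaling of \cite{LS} corresponds to $\eta\sim a$ and $\ell\sim a^k$ with $0<k<\frac12$, and that paper raises the question of the optimal range. Theorem \ref{approx} allows every $k<1$, as well as fixed $\eta$.
\end{remark}

We first set up the proof. Put
\[
\gamma_*=(1-v_*^2)^{-1/2},\qquad \Gamma=\mu^{-1}\bigl(\gamma_*(\mu+2)+\Lambda T+2\bigr).
\]
The constants below may depend on $\Gamma,\Lambda,T$, but not on $a,\ell,\eta,\delta$. Fix $\vartheta\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball, and put $\bw(\bx)=\vartheta(\bx/\ell)\bx$. Then
\begin{equation}\label{w}
|\bw(\bx)-\bw(\bx')|\le C\ell\,\omega(\bx-\bx'),\qquad|\nabla\bw-\mathrm{Id}|\le C\omega .
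\end{equation}
The values of $\bE$, and of $\bB$, at $(t,\bx)$ and $(t,\bx')$ differ by at most $2\Lambda\,\omega(\bx-\bx')$. Also $\omega$ is subadditive. The \emph{ergocenter} will be a zero of
\[
\bd(t,\br)=\int\bw(\bx-\br)\,\cE(t,\bx)\,d\bx .
\]
By \eqref{cons}, this function is $C^1$ in $(t,\br)$.

Let $s_0\le\delta_0$ be a small constant, and put $m(t)=\cM(t)-M_0$. We call $(t,\br)$ \emph{controlled} if at time $t$
\begin{equation}\label{boot}
\Et>|\Pt|,\quad\gamma\le\Gamma,\quad N_-\le\gamma\|\psi\|_2^2\le N_+,\quad m(t)+\cT(t,\br)\le s_0,\quad\bd(t,\br)=0 .
\end{equation}
At such a time Proposition \ref{Pstatic} gives $m\ge0$, $\Et\ge\mu$ and $N_-/\Gamma\le\int U\le C$.

\begin{lemma}\label{Lcenter}
If $s_0$ and then $\varepsilon_0$ are chosen small enough, there is a controlled point $(0,\br(0))$. At every controlled point $\nabla_\br\bd$ is invertible and
\begin{equation}\label{spread}
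\cT(t,\br)\le C(m(t)+\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Take $\by$ from Proposition \ref{Pstatic}, so that $\cT(t,\by)\le C(m+\kappa)$. If $|\br-\by|\le\ell$, then $\bw(\by-\br)=\by-\br$, and \eqref{w} gives
\begin{equation}\label{dy}
\bd(t,\br)=\Et\,(\by-\br)+O(\ell\,\cT(t,\by)).
\end{equation}
Any zero of $\bd(t,\cdot)$ in this ball therefore satisfies $|\br-\by|\le C\ell\,\cT(t,\by)$. By subadditivity it satisfies
\[
\cT(t,\br)\le\cT(t,\by)+\omega(\br-\by)\int U\le C\cT(t,\by),
\]
which is \eqref{spread}.

At a controlled point, $\omega(\br-\by)\int U\le\cT(t,\br)+\cT(t,\by)$ is small, so $\br$ does lie in the ball. Also $\nabla_\br\bd=-\Et\,\mathrm{Id}+O(\cT(t,\br))$ is invertible.

At $t=0$, \eqref{dy} shows that $\br\mapsto\br+\bd(0,\br)/\Et$ maps the ball into itself. Brouwer's theorem gives a zero of $\bd(0,\cdot)$. It is controlled by \eqref{spread}, since $m(0)\le\delta$.
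\end{proof}

\begin{lemma}\label{Lmom}
Let $(t,\br(t))$ be a $C^1$ curve of controlled points, with $s_0$ small. Write $\cT=\cT(t,\br(t))$, and let $\bE_\br,\bB_\br$ be the external fields on the curve. Define the dipole moment $\bq=\int\bw(\bx-\br)\rho\,d\bx$. Then $|\bq|\le C\ell\cT$, $|\dot\br-\bv|\le C\cT$, and
\begin{gather}
\partial_t\Et=\bE_\br\cdot(\bv+\dot\bq)+O(\cT),\qquad
\partial_t\Pt=\bE_\br+(\bv+\dot\bq)\times\bB_\br+O(\cT),\label{EP}\\
\dot m=\mathbf F\cdot\dot\bq+O(\cT),\qquad\mathbf F=\gamma(\bE_\br+\bv\times\bB_\br).\label{mdot}
\end{gather}
The functions $\bE_\br,\bB_\br,\mathbf F$ are bounded by $C$ and are Lipschitz in $t$ with constant $C/\ell$.
\end{lemma}

\begin{proof}
The bound for $\bq$ follows from \eqref{w}. Differentiating $\bd(t,\br(t))=0$ and using \eqref{cons} and \eqref{w}, we get
\[
0=\int\bigl((\bP-\dot\br\cE)\cdot\nabla\bigr)\bw+\int(\bE\cdot\bJ)\bw=\Pt-\dot\br\Et+O\bigl((1+|\dot\br|)\cT\bigr),
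\]
where $\bw$ is evaluated at $\bx-\br$. Since $\cT\le s_0$, this gives $|\dot\br-\bv|\le C\cT$. In the same way, the continuity equation and $\int\rho=1$ give
\[
\dot\bq=\int\bigl((\bJ-\dot\br\rho)\cdot\nabla\bigr)\bw=\int\bJ-\bv+O(\cT).
\]
Replacing $\bE,\bB$ by $\bE_\br,\bB_\br$ in \eqref{tot} costs $O(\cT)$, and \eqref{EP} follows.

Next, $\dot m=\gamma(\partial_t\Et-\bv\cdot\partial_t\Pt)$. When \eqref{EP} is substituted, the terms without $\dot\bq$ cancel, and \eqref{mdot} remains. Finally, $|\dot\bv|\le C$ by \eqref{tot}, and $|\dot\br|\le C$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Consider a $C^1$ curve of controlled points on $[0,t_1]$, starting at $(0,\br(0))$. Integrate \eqref{mdot} by parts. The factor $\ell$ in the bound for $\bq$ cancels the factor $1/\ell$ in the bound for $\dot{\mathbf F}$, so
\[
m(t)\le\delta+C\ell\bigl(\cT(t)+\cT(0)\bigr)+C\int_0^t\cT\,dt'.
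\]
Insert \eqref{spread}, and choose $\ell_0$ so small that the resulting term $C\ell\,m(t)$ is at most $\frac12m(t)$. Then
\[
m(t)\le C(\delta+\kappa)+C\int_0^tm\,dt'.
\]
Gronwall's lemma, \eqref{spread} and Lemma \ref{Lmom} give \eqref{a1} on $[0,t_1]$. Integrating \eqref{EP} by parts in the same way gives \eqref{a2} and
\[
\Et(t)\le\Et(0)+\Lambda T+C(\delta+\kappa).
\]

For small $\varepsilon_0$, all the inequalities in \eqref{boot} now hold with a margin independent of $t_1$. Indeed:
\begin{itemize}
\item $\Et(0)\le\gamma_*(\mu+2)$, so $\gamma=\Et/\cM\le\Gamma-1/\mu$;
\item $\Et^2-|\Pt|^2\ge\mu^2$;
\item $\gamma\|\psi\|_2^2\in[N_-+c,N_+-c]$, by Proposition \ref{Pstatic};
\item $m+\cT\le s_0/2$, by \eqref{a1}.
\end{itemize}
These quantities are continuous in $(t,\br)$, and $\dot\br$ is bounded. So a maximal curve of controlled points extends to the endpoint of its interval, and that endpoint is controlled. If it were less than $T'$, the implicit function theorem and Lemma \ref{Lcenter} would extend the curve further. The same argument starts the curve at $t=0$. Hence the curve exists on $[0,T']$.
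\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{Sproof}

Apply Theorem \ref{approx} with $(1+v_*)/2$ in place of $v_*$ and with $\ell=\ell_0$. Then $\delta+\kappa\le C\varepsilon$. Put $\mathbf u(\mathbf p)=\mathbf p\,(M_0^2+|\mathbf p|^2)^{-1/2}$. With $\hat{\mathbf p}=M\hv$, equation \eqref{newton} is the system
\[
\frac{d\hr}{dt}=\mathbf u(\hat{\mathbf p}),\qquad
\frac{d\hat{\mathbf p}}{dt}=\bE(t,\hr)+\mathbf u(\hat{\mathbf p})\times\bB(t,\hr),
\]
whose right side is globally Lipschitz. By \eqref{a1}, $\bv=\mathbf u(\Pt)+O(\varepsilon)$. So \eqref{a1} and \eqref{a2} show that $(\br,\Pt)$ satisfies the integral form of this system with error $O(\varepsilon)$.

At $t=0$ we have $\Pt=\cM\gamma\bv=\hat{\mathbf p}+O(\varepsilon)$. We also have
\[
\min\{|\br(0)-\bx_0|,1\}\,\|\psi(0)\|_2^2\le\delta+\cT(0,\br(0))\le C\varepsilon ,
\]
and $\|\psi(0)\|_2^2\ge c$, so $|\br(0)-\bx_0|\le C\varepsilon$. Gronwall's lemma gives
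\[
|\br-\hr|+|\Pt-\hat{\mathbf p}|\le C\varepsilon\quad\text{on }[0,T'].
\]
Together with \eqref{a1}, this proves \eqref{conc}. Since $\Et^2=\cM^2+|\Pt|^2$ and $M^2=M_0^2+|\hat{\mathbf p}|^2$, it also proves \eqref{einstein}.\qed

\section{Accelerated motion in a prescribed field}\label{S4}

In this section the external field is as in Theorem \ref{main}.

\begin{theorem}[realization of trajectories]\label{exist}
Let $\eta=0$, and let $\hr$ solve \eqref{newton} on $[0,T]$. For every sufficiently small $a$, equation \eqref{KG} has a regular solution on $[0,T]$ that satisfies \eqref{conc} and \eqref{einstein} with $\varepsilon=a$. For the logarithmic nonlinearity this holds for every $0<\zeta<\sqrt2$, with $M_0=1+\zeta^2/2$.
\end{theorem}

Together with Proposition \ref{Pnec}, this identifies the trajectories of concentration with unit charge and rest mass $M_0$: they are exactly the solutions of \eqref{newton}.

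Translate $\bx_0=\hr(0)$ to the origin. We use the locally Lipschitz external potentials
\[
\varphi_{\rm ex}=0,\qquad\bA_{\rm ex}(t,\bx)=\int_0^1s\,\bB(0,s\bx)\times\bx\,ds-\int_0^t\bE(t',\bx)\,dt'.
\]
They satisfy $|\bA_{\rm ex}(0,\bx)|\le\Lambda|\bx|$.

\begin{lemma}\label{Ldata}
Let $0\le\eta\le\eta_0$ and $|\bv_0|<1$. For small $a$ there is a $Ca$-ground state located at $(0,\bv_0)$, in which $\psi$ and $D_0\psi$ have compact support.
\end{lemma}

\begin{proof}
Choose $f_0\in X$ with $N(f_0)\in[N_-,N_+]$ and $I(f_0)\le M_0+a^4$. Translate it so that $\by=0$ in Lemma \ref{Lloc}. Let $f$ be obtained by cutting $f_0$ off between the radii $1/a$ and $1/a+1$. By \eqref{tails}, \eqref{G} and \eqref{mono},
\[
N(f)=N(f_0)+O(a^4),\qquad I(f)\le M_0+Ca^4,\qquad\int|\bz|^2f^2\le C .
\]
We define the state in the rescaled variables of the proof of Proposition \ref{Pstatic}, in which $|\bA_{\rm ex}|\le\Lambda a|\bx|$. Let $\gamma_0$ and $L$ correspond to $\bv_0$. With $\bz=L\bx$, $\lambda=\lambda(f)$ and $\alpha=\lambda\gamma_0\bv_0\cdot\bx/\zeta$, put
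\begin{gather*}
\psi=e^{i\alpha}f(\bz),\qquad D_0\psi=-e^{i\alpha}\bigl(\zeta\bv_0\cdot\nabla_\bx[f(\bz)]+i\gamma_0n_f(\bz)\bigr),\\
\bA=\bA_{\rm ex}+\eta\lambda\gamma_0\phi_f(\bz)\bv_0,\qquad\be=\gamma_0L^{-1}\be_f(\bz),\qquad\bb=\bv_0\times\be .
\end{gather*}
Then $\int\rho=1$ and $\dv\be=\eta\rho$. Also $\curl(\bA-\bA_{\rm ex})=\eta\bb$, because $L$ fixes the components orthogonal to $\bv_0$. So this is a state.

In \eqref{ident}, taken at $\bv_0$, we have $\tilde f=f$, $\tilde n=n_f$, $\tilde\be=\be_f$ and $Q=f^2|\bA_{\rm ex}|^2$. Hence $H(\bv_0)\le M_0+Ca^2$. Since $N(f)$ stays away from $N_\pm$, Proposition \ref{Pstatic} shows that $H\ge M_0$ on a fixed neighborhood of $\bv_0$. The second derivatives of $H$ are bounded there, so $|\nabla H(\bv_0)|\le Ca$. Now
\[
\nabla H(\bv_0)=\gamma_0^2H(\bv_0)\bv_0-\gamma_0\Pt .
\]
It follows that $\Pt=M_0\gamma_0\bv_0+O(a)$ and $\Et=M_0\gamma_0+O(a)$. Therefore $\Et>|\Pt|$, $\bv=\bv_0+O(a)$, $\gamma\|\psi\|_2^2\in[N_-,N_+]$, and $\cM\le H(\bv_0)\le M_0+Ca^2$. In the original variables, $\int|\bx||\psi|^2\le Ca$.
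\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take the data of Lemma \ref{Ldata} with $\bv_0=\hv(0)$. Lemma \ref{Lexist} gives a regular solution on a short interval. On any interval $[0,T']\subset[0,T]$ where the solution exists, its support stays in a fixed ball, and Theorem \ref{main} gives $\int U\le C$. So Lemma \ref{Lexist} can be applied repeatedly with a fixed time step, and the solution reaches time $T$. The estimates are those of Theorem \ref{main}. The last assertion follows from Example \ref{Elog}.
\end{proof}

\begin{remark}\label{Rex}
We do not prove existence for $\eta>0$. Long and Stuart \cite[Section 1.2.1]{LS} give local well-posedness in the energy space in the Coulomb gauge, with a life span depending only on the norm of the data, together with persistence of regularity. Their assumptions are that $\psi\mapsto G(|\psi|^2)$ is smooth with subcritical growth, and that the external potentials are smooth and bounded with all their derivatives. The last nonlinearity in Example \ref{Egen} is of this type. Such solutions are limits of smooth ones, hence regular, and the bound on $\int U$ in Theorem \ref{main} continues them to $[0,T]$.
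\end{remark}

\begin{remark}[Lorentz contraction]
In the logarithmic case with $\eta=0$ we can also describe the shape of the wave. The stability theorem for the logarithmic Sobolev inequality \cite{DEFFL}, in Euclidean form, states that
\[
S(f)-N(1-\ln N)\ge c\inf_{k\in\R,\ \by\in\R^3}\|f-k\mathring\psi(\cdot-\by)\|_2^2 .
\]
Also $\Phi(N)-\Phi(1)\ge c(N-1)^2$ near $N=1$. By \eqref{ident} and \eqref{a1}, at each time there is $\by$ such that
\[
\bigl\|\,|\psi(t,\cdot)|-a^{-3/2}\mathring\psi\bigl(L_{\hv(t)}(\cdot-\by)/a\bigr)\bigr\|_2\le C\sqrt\varepsilon .
\]
So the contraction follows the instantaneous velocity. In the examples of \cite{BF}, where $\zeta\to0$, it keeps its initial value.
\end{remark}

\section{Appendix}

We first verify \eqref{cons} for $\eta=0$. Let the potentials be locally Lipschitz, let $\psi\in H^2_{\rm loc}$ in space-time, and put $h=D_0^2\psi-\bD^2\psi$. We use the Leibniz rule and the commutators
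\[
[D_0,D_j]=i\chi E_j,\qquad[D_j,D_k]=-i\chi\epsilon_{jkl}B_l .
\]
They give the three identities \eqref{cons}, with $|\psi|^2+W$ omitted from $\cE$ and $\Sigma$, and with the additional right sides
\begin{equation}\label{src}
-\chi^{-1}\im(\bar\psi h),\qquad\chi^{-1}\re(\bar hD_0\psi),\qquad-\chi^{-1}\re(\bar h\,\bD\psi).
\end{equation}
For a solution, $h=-(1+\zeta^2G'(a^3|\psi|^2))\psi$. The terms \eqref{src} then equal $0$, $-\frac12\partial_t(|\psi|^2+W)$ and $\frac12\nabla(|\psi|^2+W)$, which proves \eqref{cons}. For classical solutions with $\eta>0$, the same computation produces the total field on the right side. Adding the energy and momentum identities for Maxwell's equations cancels the self-field terms.

\begin{lemma}\label{Lexist}
Let $\eta=0$, fix $a$, and let the external potentials be locally Lipschitz. Every state in which $\psi$ and $D_0\psi$ have compact support is the initial state of a regular solution on some time interval. The support expands with speed at most $1$. The length of the interval is bounded below in terms of $\int U$, the radius of the support, and local bounds for the potentials.
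\end{lemma}

\begin{proof}
Equation \eqref{KG} has the form
\[
\Box\psi=\mathcal L\psi-a^{-7/2}g(a^{3/2}\psi),
\]
where $\Box=\partial_t^2-\Delta$ and $\mathcal L$ is a first-order operator with locally bounded coefficients. Approximate $g$ locally uniformly by globally Lipschitz functions $g_k$ with $g_k(0)=0$ and $|g_k(z)|\le C(1+|z|^3)$. The approximate equations have solutions $\psi_k$ with propagation speed at most $1$.

Since the supports are bounded and $H^1\subset L^6$, the norm $Y=\|\psi_k\|_{H^1}+\|\partial_t\psi_k\|_2$ satisfies
\[
Y(t)\le CY(0)+C\int_0^t(1+Y^3)\,dt',
\]
uniformly in $k$. This gives a uniform bound on an interval of the stated length. A subsequence converges weak-$*$ in $L^\infty H^1\cap W^{1,\infty}L^2$ and almost everywhere. The nonlinear terms are bounded in $L^\infty L^2$ and converge almost everywhere, so the limit $\psi$ solves \eqref{KG}.

We have $\Box\psi\in L^\infty L^2$. Linear theory therefore gives $\psi\in CH^1\cap C^1L^2$. Together with the compact support and the bound $|G(s)|\le C(s^{1/2}+s^2)$, this makes all the densities continuous in $L^1$.

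Finally, mollify $\psi$ in space-time. The mollifications converge in $H^1_{\rm loc}$ and their d'Alembertians converge in $L^2_{\rm loc}$, so the corresponding functions $h$ converge in $L^2_{\rm loc}$. The identities with right sides \eqref{src} therefore pass to the limit. The chain rule applies to $G(|\psi|^2)$, since this is a $C^1$ function of $\psi$ with gradient $O(1+|\psi|^3)$. Hence \eqref{cons} holds, and the charge remains equal to $1$.
\end{proof}

\end{document}
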